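# A Wronskian proof of Dieng's formulas for the edge eigenvalues of the GOE and GSE

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dieng expressed the limit laws of the $m$-th largest GOE and GSE eigenvalues through Painlevé II. We give a short proof from the joint eigenvalue densities. Weight the GOE eigenvalues above a level alternately by $1+z$ and $1-z$. There are two ways to start, and they give two averages. At finite $N$, their product lies between two GUE averages, and their Wronskian equals a GUE average. Both of Dieng's formulas then follow from the unitary case by one integration.

## 1. Introduction

### The theorem

Point configurations are always listed in decreasing order. For $x=(x_1>\dots>x_n)$ put

$$g(r)=e^{-r^2/2},\qquad \Delta(x)=\prod_{i<j}(x_i-x_j),\qquad \rho(x)=\Delta(x)\prod_i g(x_i),$$

$$p_x(r)=\prod_i(r-x_i),\qquad \nu_x=\nu_x(t)=\#\{i:x_i>t\}.$$

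The ensembles $\mathrm{GOE}_n$, $\mathrm{GUE}_n$ and $\mathrm{GSE}_n$ have densities proportional to $\rho(x)$, $\rho(x)^2$ and $\Delta(x)^4\prod g(x_i)^2$. The edge scaling is

$$t_N(s)=\sqrt{2N}+\sigma_Ns,\qquad \sigma_N=2^{-1/2}N^{-1/6}.$$

Let $q(x,\lambda)$ be the solution of $q''=xq+2q^3$ with $q\sim\sqrt\lambda\,\mathrm{Ai}(x)$ as $x\to+\infty$. Set $\tilde\lambda=2\lambda-\lambda^2$ and

$$D_2(s,\lambda)=\exp\Big(-\int_s^\infty(x-s)\,q(x,\lambda)^2\,dx\Big),\qquad \mu(s,\lambda)=\int_s^\infty q(x,\lambda)\,dx .$$

**Theorem 1** (Dieng [3]). *For every $s\in\mathbb R$ and $m\ge1$ the limits*

$$F_1(s,m)=\lim_{N\to\infty}\mathbb P_{\mathrm{GOE}_N}\big(x_m\le t_N(s)\big),\qquad F_4(s,m)=\lim_{n\to\infty}\mathbb P_{\mathrm{GSE}_n}\big(x_m\le t_{2n}(s)\big)$$

*exist. With $F_\beta(s,0)=0$, they satisfy*

$$F_\beta(s,m+1)-F_\beta(s,m)=\frac{(-1)^m}{m!}\,\frac{\partial^m}{\partial\lambda^m}D_\beta(s,\lambda)^{1/2}\Big|_{\lambda=1}\qquad(m\ge0,\ \beta=1,4),\tag{1}$$

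*where*

$$D_1(s,\lambda)=D_2(s,\tilde\lambda)\,\frac{\lambda-1-\cosh\mu(s,\tilde\lambda)+\sqrt{\tilde\lambda}\,\sinh\mu(s,\tilde\lambda)}{\lambda-2},$$

$$D_4(s,\lambda)=D_2(s,\lambda)\cosh^2\frac{\mu(s,\lambda)}2 .$$

*Moreover, $F_4(s,m)=F_1(s,2m)$.*

The GSE is normalized as in Forrester's statement of the theorem [5]. Other conventions rescale the eigenvalues and $s$ by constants.

### Earlier proofs

The case $m=1$ is due to Tracy and Widom [13]. A different derivation of that case, by skew-orthogonal polynomials, is in [10].

Dieng [3] extended the method of [13]. He starts from a Fredholm determinant with a $2\times2$ matrix kernel. For the GOE he reduces it to a rank-three perturbation of the GUE determinant, and solves three pairs of differential equations for the entries.

The simplest proof of the full theorem known to me is Forrester's [5], which builds on [4]. It has four ingredients.

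1. The superposition and decimation theorems of Forrester and Rains [7].
2. The correlation kernel of a further point process, the odd-labelled points of $\mathrm{GOE}_N\cup\mathrm{GOE}_N$.
3. The edge limit of that process. This step was made rigorous in [6], by passing to a special Laguerre ensemble and invoking edge universality.
4. A coupled pair of differential equations for resolvent quantities, which evaluates a rank-one perturbation of the Airy determinant.

### What is new

We remove ingredients 2, 3 and 4, and we prove what we need of ingredient 1. The proof rests on the following finite-$N$ statement.

**Theorem 2.** *Let $0<z<1$, $\xi=1-z^2$ and $N=n+1\ge2$. Let $X\sim\mathrm{GOE}_N$ and $H\sim\mathrm{GUE}_n$. Define*

$$\tau_\pm(t)=\mathbb E\prod_{j:\,X_j>t}\big(1\pm(-1)^{j-1}z\big),\qquad U_k(t)=\mathbb E_{\mathrm{GUE}_k}\,\xi^{\nu(t)},\qquad Z_k=\int_{x_1>\dots>x_k}\rho(x)\,dx .$$

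*Then for all real $t$,*

$$U_{n+1}\le\tau_+\tau_-\le U_n,\tag{2}$$

$$\tau_+\tau_-'-\tau_+'\tau_-=2z\,\frac{Z_n}{Z_{n+1}}\;g(t)\;\mathbb E\big[p_H(t)\,\xi^{\nu_H(t)}\big].\tag{3}$$

At the edge, (2) gives $\tau_+\tau_-\to D_2$, and (3) gives $\tau_+/\tau_-\to e^{\mu}$. The GOE and GSE generating functions are linear combinations of $\tau_+$ and $\tau_-$, which explains the hyperbolic functions in Theorem 1.

No Pfaffian or matrix kernel appears, and the only asymptotic input concerns the GUE. The argument does not depend on the parity of $N$, and it proves the existence of the limits along the way.

To my knowledge, identity (3), Lemma 4 behind it, and the resulting proof are new. Lemma 3 and the leading coefficient in Lemma 4 are due to Forrester and Rains [7], following earlier work of Dyson, Mehta and Gunson (see [8, 11]). The limits $D_2^{1/2}e^{\pm\mu/2}$ of $\tau_\pm$ were identified as Fredholm determinants by Desrosiers and Forrester [2]. Bornemann [1, Lemma 3.1] uses finite-$N$ combinations of this kind to recast the Forrester–Rains relations. We use no result of [1] or [2].

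## 2. Quoted facts

Let $\phi_j(x)=h_j^{-1/2}(x^j+\cdots)g(x)$ be the orthonormal Hermite functions, where $h_j=\sqrt\pi\,j!/2^j$. Put

$$K_j(x,y)=\sum_{i<j}\phi_i(x)\phi_i(y),\qquad K_{\rm Ai}(x,y)=\int_0^\infty \mathrm{Ai}(x+v)\,\mathrm{Ai}(y+v)\,dv .$$

For a kernel $K$ acting on $L^2(s,\infty)$, the endpoint value of a resolvent means

$$[(I-\lambda K)^{-1}f](s)=f(s)+\lambda\,\big\langle K(s,\cdot),(I-\lambda K)^{-1}f\big\rangle_{L^2(s,\infty)}.\tag{4}$$

We quote two standard facts about the unitary case. The earlier proofs also rest on them.

**(F1) Plancherel–Rotach asymptotics.** For $j\in\{N-1,N\}$, as $N\to\infty$,

$$(2N)^{1/4}\sigma_N\,\phi_j(t_N(x))\to\mathrm{Ai}(x),\qquad \sigma_NK_j(t_N(x),t_N(y))\to K_{\rm Ai}(x,y).$$

For $x,y\ge s_0$ and large $N$, the left sides are bounded in absolute value by $Ce^{-x}$ and $Ce^{-x-y}$ respectively, where $C=C(s_0)$.

See [9, Proposition 1] for $\phi_j$, and the integral representation in [9, §3] for $K_N$. The rescaled $K_{N-1}$ differs from the rescaled $K_N$ by one term, which is $O(N^{-1/3}e^{-x-y})$.

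**(F2) The unitary Tracy–Widom theorem** [12, (1.2) and (1.11)–(1.15)]. For $0<\lambda\le1$, with operators acting on $L^2(s,\infty)$,

$$\det(I-\lambda K_{\rm Ai})=D_2(s,\lambda),\qquad q(s,\lambda)=\sqrt\lambda\,\big[(I-\lambda K_{\rm Ai})^{-1}\mathrm{Ai}\big](s).$$

We also use two textbook facts [11]. First, $\mathrm{GOE}_k$ is the spectrum of a real symmetric $k\times k$ matrix with density proportional to $e^{-\operatorname{tr}M^2/2}$. Second, its normalizing constant is

$$Z_k=2^{k/2}\prod_{j=1}^k\Gamma(j/2).\tag{5}$$

## 3. Two determinant computations

Write $x\succ y$ if $x_1>y_1>x_2>\dots>y_n>x_{n+1}$, and write $x\cup y$ for the merged configuration.

**Lemma 3.** *For $y_1>\dots>y_n$,*

$$\int_{x\succ y}\rho(x)\,dx=\sqrt{2\pi}\,\rho(y),\qquad \int_{x\succ y}\rho(x\cup y)\,dx=\sqrt{2\pi}\,\Delta(y)^4\prod_i g(y_i)^2 .$$

*In particular, the even-labelled points of $\mathrm{GOE}_{2n+1}$ form a $\mathrm{GSE}_n$.*

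*Proof.* Let $u(r)=g(r)(1,r,\dots,r^{k-1})$. We have $(r^jg)'=(-r^{j+1}+jr^{j-1})g$. Hence $\rho$ of $k+1$ points is, up to sign, the determinant with one row $(g(r),u'(r))$ for each point $r$. Take $k=n$ for the first identity and $k=2n$ for the second.

Integrate the row of $x_i$ over $(y_i,y_{i-1})$, where $y_0=+\infty$ and $y_{n+1}=-\infty$. Add to each integrated row the integrated rows below it. This moves every lower limit to $-\infty$, so the integrated rows become

$$(\sqrt{2\pi},\,0)\qquad\text{and}\qquad(*,\,u(y_i)),\quad 1\le i\le n .$$

Expand along the first of these rows. In the first case the remaining determinant has rows $u(y_i)$ and equals $\pm\rho(y)$. In the second case it has rows $u(y_i)$ and $u'(y_i)$. This is a confluent Vandermonde determinant, equal to $\pm\Delta(y)^4\prod g(y_i)^2$. Positivity fixes the signs. ∎

The next lemma says that the Forrester–Rains superposition identity survives the insertion of a characteristic polynomial.

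**Lemma 4.** *Let $X\sim\mathrm{GOE}_{n+1}$ and $Y\sim\mathrm{GOE}_n$ be independent, and let $H\sim\mathrm{GUE}_n$. For all real $r,t,\xi$,*

$$\mathbb E\big[p_Y(r)\,\xi^{\lfloor(\nu_X+\nu_Y)/2\rfloor}\big]=\mathbb E\big[p_H(r)\,\xi^{\nu_H}\big].\tag{6}$$

*Proof.* Fix $a_1>\dots>a_{2n+1}$. For $c\in\mathbb R^{2n+1}$, let $M(c)$ be the determinant whose $i$-th row is

$$\big(a_i^n,\ \dots,\ a_i,\ 1,\quad c_i(r-a_i)a_i^{n-1},\ \dots,\ c_i(r-a_i)\big).$$

Laplace expansion along the last $n$ columns gives

$$M(c)=\pm\sum_{|S|=n}\Big(\prod_{i\in S}(-1)^ic_i\Big)\,\Delta(a_{S^c})\,\Delta(a_S)\,p_{a_S}(r),$$

where the overall sign depends only on $n$.

Adding $1$ to every $c_i$ does not change $M(c)$, because it adds combinations of the first $n+1$ columns to the last $n$. Compare $c_i=(-1)^i$ with $c_i=1+(-1)^i$. In the second case only $S=\{2,4,\dots,2n\}$ contributes. After multiplying by $\prod g(a_i)$ we get

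$$\sum_{|S|=n}\rho(a_{S^c})\,\rho(a_S)\,p_{a_S}(r)=2^n\rho(a_{\rm odd})\,\rho(a_{\rm even})\,p_{a_{\rm even}}(r).$$

Now multiply by $\xi^{\lfloor\nu_a/2\rfloor}=\xi^{\nu_{a_{\rm even}}}$ and integrate over $a$. The sets $S$ list the ways in which $X$ and $Y$ can interleave, so the left side becomes $Z_nZ_{n+1}$ times the left side of (6). On the right, integrate out $a_{\rm odd}$ by Lemma 3. This leaves the GUE weight $\rho(a_{\rm even})^2$.

Thus (6) holds up to a factor depending only on $n$. The coefficient of $r^n$ at $\xi=1$ shows that the factor is $1$. ∎

## 4. Proof of Theorem 2

Put $T_k^\pm=\prod_{j=1}^k(1\pm(-1)^{j-1}z)$, so that $\tau_\pm=\mathbb E\,T^\pm_{\nu_X}>0$. Explicitly,

$$T^\pm_{2j}=\xi^j,\qquad T^\pm_{2j+1}=(1\pm z)\,\xi^j .\tag{7}$$

It follows, by checking parities, that

$$T_k^+T_l^-+T_k^-T_l^+=2\,\xi^{\lfloor(k+l)/2\rfloor}.\tag{8}$$

**The product.** Let $B_{k,l}=\mathbb E\,\xi^{\lfloor(\nu+\nu')/2\rfloor}$, where $\nu$ and $\nu'$ count the points above $t$ in independent samples of $\mathrm{GOE}_k$ and $\mathrm{GOE}_l$. By (8), $\tau_+\tau_-=B_{N,N}$. The leading coefficient in $r$ of (6) gives $B_{k+1,k}=U_k$.

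Deleting the last row and column of a GOE matrix leaves a GOE matrix. By Cauchy interlacing, this does not increase the number of eigenvalues above $t$. So $B_{k,l}$ is nonincreasing in each index, and

$$U_{n+1}=B_{N+1,N}\le B_{N,N}\le B_{N,N-1}=U_n .$$

This is (2).

**The Wronskian.** Let $Y\sim\mathrm{GOE}_n$ be independent of $X$. Inserting the point $t$ into a configuration $y$ multiplies $\rho(y)$ by

$$g(t)\,|p_y(t)|=(-1)^{\nu_y(t)}g(t)\,p_y(t).$$

Hence, with $\gamma=Z_n/Z_{n+1}$, the eigenvalue $X_{k+1}$ has the continuous density

$$(-1)^k\,\gamma\,g(t)\;\mathbb E\big[p_Y(t)\,\mathbf 1_{\{\nu_Y(t)=k\}}\big].$$

Since $T^\pm_{k+1}-T^\pm_k=\pm(-1)^kz\,T_k^\pm$, telescoping gives

$$\tau_\pm(t)=1\pm z\sum_{k=0}^n(-1)^k\,T_k^\pm\;\mathbb P(X_{k+1}>t).$$

When we differentiate, the two factors $(-1)^k$ cancel:

$$\tau_\pm'(t)=\mp z\gamma\,g(t)\;\mathbb E\big[p_Y(t)\,T^\pm_{\nu_Y}\big].$$

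By independence and (8),

$$\tau_+\tau_-'-\tau_+'\tau_-=2z\gamma\,g(t)\;\mathbb E\big[p_Y(t)\,\xi^{\lfloor(\nu_X+\nu_Y)/2\rfloor}\big].$$

Lemma 4 with $r=t$ turns this into (3). ∎

## 5. The edge limit

**Proposition 5.** *For $0<z<1$ and $s\in\mathbb R$,*

$$\lim_{N\to\infty}\tau_\pm(t_N(s))=D_2(s,z^2)^{1/2}\,e^{\pm\mu(s,z^2)/2}.$$

*Proof.* **Step 1: the GUE averages.** This is the classical Heine computation. Put

$$\Phi=(\phi_0,\dots,\phi_{n-1})^{\mathsf T},\qquad A=\int_t^\infty\Phi\Phi^{\mathsf T},\qquad b=\int_t^\infty\Phi\,\phi_n .$$

Note that $0\le A\le I$. The $\mathrm{GUE}_n$ density is $d(y)^2$, where $d(y)=\det[\phi_{j-1}(y_i)]_{i,j=1}^n$. By Vandermonde's formula, $h_n^{-1/2}g(t)\,p_y(t)\,d(y)$ is the analogous determinant of order $n+1$ at the points $y_1,\dots,y_n,t$. Andréief's identity, with weight $1-z^2\mathbf 1_{(t,\infty)}$, therefore gives

$$U_n(t)=\det(I-z^2A)=\det(I-z^2K_n)_{L^2(t,\infty)}$$

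and

$$h_n^{-1/2}g(t)\,\mathbb E\big[p_H(t)\,\xi^{\nu_H}\big]=\det\begin{pmatrix}I-z^2A&-z^2b\\ \Phi(t)^{\mathsf T}&\phi_n(t)\end{pmatrix}=U_n(t)\,Q_n(t).$$

Here $Q_n$ is the Schur complement

$$Q_n(t)=\phi_n(t)+z^2\,\Phi(t)^{\mathsf T}(I-z^2A)^{-1}b=\big[(I-z^2K_n)^{-1}\phi_n\big](t),$$

with $K_n$ acting on $L^2(t,\infty)$. The last equality holds term by term in the Neumann series, since $\Phi(t)^{\mathsf T}A^kb=(K_n^{k+1}\phi_n)(t)$.

Dividing (3) by $\tau_+\tau_-$ now gives

$$-\frac{d}{dt}\log\frac{\tau_+}{\tau_-}=\frac{U_n}{\tau_+\tau_-}\;z\,\kappa_nQ_n,\qquad \kappa_n=2h_n^{1/2}\frac{Z_n}{Z_{n+1}}.\tag{9}$$

By (5) and the duplication formula,

$$\kappa_n^2=\frac{2\,\Gamma(n/2+1)}{\Gamma((n+1)/2)},\qquad\text{so}\qquad\kappa_n\sim(2N)^{1/4}.$$

**Step 2: the product.** By (F1) and Hadamard's inequality, we may pass to the limit term by term in the Fredholm series of $U_{N-1}(t_N(s))$ and $U_N(t_N(s))$. By (F2), both tend to $D_2(s,z^2)>0$. So (2) gives

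$$(\tau_+\tau_-)(t_N(s))\to D_2(s,z^2).\tag{10}$$

In particular, the factor $U_n/(\tau_+\tau_-)$ in (9), evaluated at $t_N(x)$, tends to $1$ for each $x$. For $x\ge s$ it is at most $1/U_N(t_N(s))$, by (2) and because $U_N$ is nondecreasing. This bound stays bounded as $N\to\infty$.

**Step 3: the ratio.** Put

$$f_N(x)=\kappa_n\sigma_N\,\phi_n(t_N(x)),\qquad L_N(x,y)=\sigma_NK_n(t_N(x),t_N(y)).$$

With $L_N$ acting on $L^2(x,\infty)$, rescaling gives

$$z\,\kappa_n\sigma_N\,Q_n(t_N(x))=z\,\big[(I-z^2L_N)^{-1}f_N\big](x).\tag{11}$$

The operator $L_N$ is a compression of an orthogonal projection, so $0\le L_N\le I$ and $\|(I-z^2L_N)^{-1}\|\le1/\xi$. By (F1), $L_N\to K_{\rm Ai}$ in Hilbert–Schmidt norm, so the resolvents converge in norm. Also $f_N\to\mathrm{Ai}$ and $L_N(x,\cdot)\to K_{\rm Ai}(x,\cdot)$, both pointwise and in $L^2(x,\infty)$.

By (4) and (F2), the quantity (11) therefore tends to $q(x,z^2)$. By (4) and the bounds in (F1), it is $O(e^{-x})$ uniformly for $x\ge s$ and large $N$.

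Integrate (9) over $(t_N(s),\infty)$, using $\tau_\pm(+\infty)=1$, and substitute $t=t_N(x)$. Dominated convergence gives

$$\log\frac{\tau_+}{\tau_-}(t_N(s))\to\int_s^\infty q(x,z^2)\,dx=\mu(s,z^2).$$

Together with (10), this proves the proposition. ∎

## 6. Proof of Theorem 1

First let $0<\lambda<1$.

**GOE.** Take $z=\sqrt{\tilde\lambda}$, so that $\xi=(1-\lambda)^2$. Put $\alpha=\lambda/z=\sqrt{\lambda/(2-\lambda)}$. By (7),

$$(1-\lambda)^k=\frac{1-\alpha}2\,T_k^++\frac{1+\alpha}2\,T_k^-\qquad(k\ge0).$$

Proposition 5 then gives, with $\mu=\mu(s,\tilde\lambda)$,

$$\mathbb E_{\mathrm{GOE}_N}(1-\lambda)^{\nu(t_N(s))}\ \longrightarrow\ D_2(s,\tilde\lambda)^{1/2}\Big(\cosh\frac\mu2-\alpha\sinh\frac\mu2\Big).\tag{12}$$

The bracket is positive, and its square is

$$\frac{1-\alpha^2}2+\frac{1+\alpha^2}2\cosh\mu-\alpha\sinh\mu=\frac{1-\lambda+\cosh\mu-\sqrt{\tilde\lambda}\,\sinh\mu}{2-\lambda}.$$

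So the limit in (12) is $D_1(s,\lambda)^{1/2}$.

**GSE.** Take $z=\sqrt\lambda$ and $N=2n+1$. By Lemma 3 and (7),

$$\mathbb E_{\mathrm{GSE}_n}(1-\lambda)^{\nu(t)}=\mathbb E_{\mathrm{GOE}_N}\,\xi^{\lfloor\nu(t)/2\rfloor}=\frac{\tau_+(t)+\tau_-(t)}2 .$$

Proposition 5 gives

$$\mathbb E_{\mathrm{GSE}_n}(1-\lambda)^{\nu(t_{2n+1}(s))}\ \longrightarrow\ D_2(s,\lambda)^{1/2}\cosh\frac{\mu(s,\lambda)}2=D_4(s,\lambda)^{1/2}.\tag{13}$$

The left side is monotone in $s$ and the limit is continuous, so the convergence is locally uniform in $s$. Since $t_{2n}(s)=t_{2n+1}(s+o(1))$, the limit (13) also holds with $t_{2n}$ in place of $t_{2n+1}$.

**Derivatives at $\lambda=1$.** On $L^2(s,\infty)$ we have $0\le K_{\rm Ai}\le I$, by Step 3 above, and $\det(I-K_{\rm Ai})>0$, by (F2). Hence $\|K_{\rm Ai}\|<1$. The resolvent formula in (F2) then shows that $q(x,\lambda)$ is holomorphic and $O(e^{-x})$ for $\lambda$ near $1$, uniformly in $x\ge s$. So $D_1$ and $D_4$ are holomorphic near $\lambda=1$. They are positive at $\lambda=1$, so their square roots are holomorphic there too.

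The left sides of (12) and (13) are polynomials in $\lambda$ of the form

$$\sum_m\mathbb P(\nu=m)\,(1-\lambda)^m .$$

They are bounded by $1$ on the disc $|\lambda-1|<1$, and they converge on $(0,1)$. By Vitali's theorem they converge locally uniformly on the disc. By the identity theorem the limit is $D_\beta^{1/2}$ near $\lambda=1$. The Taylor coefficients therefore converge:

$$\mathbb P(\nu=m)\ \longrightarrow\ \frac{(-1)^m}{m!}\,\frac{\partial^m}{\partial\lambda^m}D_\beta(s,\lambda)^{1/2}\Big|_{\lambda=1}.$$

Since $\mathbb P(x_m\le t)=\sum_{k<m}\mathbb P(\nu(t)=k)$, the limits $F_\beta(s,m)$ exist and satisfy (1).

Finally, by Lemma 3 the $m$-th point of $\mathrm{GSE}_n$ has the law of the $2m$-th point of $\mathrm{GOE}_{2n+1}$. The scalings $t_{2n}$ and $t_{2n+1}$ give the same limit, so $F_4(s,m)=F_1(s,2m)$. ∎
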